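# A short proof of the Feng–Zhang counting formula for flat vector bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng and Zhang expressed the Euler number of a flat vector bundle as a sum of local indices at certain vertices of an ordered transversal open covering. Their proof uses superconnections and asymptotic estimates. We give a proof that uses neither. For a suitable metric, the Euler form vanishes identically outside small boxes, one next to each of these vertices. The integral over a box and the corresponding local index are the same integral over a compact simplex, written in two coordinate systems.

## 1. The theorem

Let $M$ be a closed oriented manifold of dimension $m=2n\ge 2$, and let $F\to M$ be an oriented real vector bundle of rank $m$ with a flat connection $\nabla$. The total space of $F$ has the product orientation. Let $U_1,\dots,U_N$ be an open covering of $M$, with a parallel frame of $F$ over each $U_\gamma$. If $y_\gamma^j$ are the corresponding fibre coordinates, then
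$$h_\gamma=\sum_j (y_\gamma^j)^2$$
is a parallel metric on $F|_{U_\gamma}$. We also regard it as a function on the total space.

Assume that the covering is *transversal*: each $U_\gamma$ is a domain with smooth boundary, and at every point $p$ the covectors $dr_\gamma$ with $p\in\partial U_\gamma$ are linearly independent. Here $r_\gamma$ is the signed distance to $\partial U_\gamma$ in some Riemannian metric, positive inside $U_\gamma$. Let $\rho_\gamma\in C^\infty(M)$ be positive on $U_\gamma$, zero elsewhere, and equal to $\exp(-1/r_\gamma^2)$ at the points of $U_\gamma$ near $\partial U_\gamma$.

For any $p\in M$, let $\alpha=\alpha(p)$ be the largest index with $p\in U_\alpha$. Let
$$\beta_1>\dots>\beta_k,\qquad k=k(p)\le m,$$
be the indices $\beta>\alpha$ with $p\in\partial U_\beta$. The set
$$\mathbf B_+=\{p\in M: k(p)=m\}$$
is finite, by transversality and compactness. For $p\in\mathbf B_+$ and a cutoff function $\phi$ at $p$, the *local index* is
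$$
\nu_p=\lim_{T\to+\infty}\int_F\phi\,\prod_{i=1}^m\Big(\frac{T^{\beta_i}}{4\pi}\,d\rho_{\beta_i}\wedge dh_{\beta_i}\Big)\exp\Big(-T^\alpha h_\alpha-\sum_{i=1}^mT^{\beta_i}\rho_{\beta_i}h_{\beta_i}\Big). \tag{1}
$$
The integrand is understood to be zero outside $\bigcap_i U_{\beta_i}$.

**Theorem** (Feng–Zhang [FZ, Proposition 2.2 and Theorem 2.4]).

**(a)** *Each $p\in\mathbf B_+$ has a neighbourhood $V_p$ such that the limit (1) exists for every smooth $\phi$ supported in $V_p$ and equal to $1$ near $p$. The limit does not depend on $\phi$.*

**(b)** $\displaystyle \langle e(F),[M]\rangle=\sum_{p\in\mathbf B_+}\nu_p$.

### Previous work

The only earlier proof I know is the original one. It has four stages.

1. The Mathai–Quillen formalism and spinors give a superconnection formula for the Euler number [FZ, §§1, 2.2].
2. For the metrics $\sum_\gamma T^\gamma\rho_\gamma h_\gamma$, estimates in several cases show that the contribution away from $\mathbf B_+$ tends to zero [FZ, §2.3].
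3. A transgression bounds the $T$-derivative of the integral in (1) by $O(T^{-2}(\log T)^{m-1})$, so the limit exists [FZ, §2.4].
4. A further transgression and estimate remove the charts of index less than $\alpha$ [FZ, §2.5].

Other local formulas for the Euler number of a flat bundle are classical. Sullivan [Su] interpolates between parallel sections over a cell decomposition; see [ANP] for a recent development. Dupont [Du] integrates invariant forms over geodesic simplices. These two ideas guide the proof below, which uses no result from those papers.

### What is new

We replace stage 1 by the classical Gauss–Bonnet–Chern formula and one Gaussian integral. We replace stage 3 by a change of variables. Stages 2 and 4 disappear, because we use a single metric whose Euler form is exactly localized.

The proof also evaluates the limit. On the convex cone $P$ of positive definite symmetric $m\times m$ matrices $X$, consider the $m$-form
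$$
\omega=(\det X)^{-1/2}\operatorname{Pf}\Big(-\frac1{8\pi}\,dX\,X^{-1}dX\Big).
$$
Let $\Delta=\{s\in\mathbb R^m: s_i\ge0,\ \sum s_i\le1\}$, with its standard orientation, and put $s_0=1-s_1-\dots-s_m$. For $H_0,\dots,H_m\in P$, define
$$
c(H_0,\dots,H_m)=\int_\Delta S^*\omega,\qquad S(s)=\sum_{i=0}^m s_iH_i. \tag{2}
$$
This is the integral of a smooth form over a compact simplex. We shall prove that
$$
\nu_p=\varepsilon_p\,c(H_0,\dots,H_m). \tag{3}
$$
Here $H_0,\dots,H_m$ are the matrices of $h_\alpha,h_{\beta_1},\dots,h_{\beta_m}$ in an oriented parallel frame near $p$. The number $\varepsilon_p=\pm1$ is the sign of $dr_{\beta_1}\wedge\dots\wedge dr_{\beta_m}$ at $p$ relative to the orientation of $M$.

### Results used

Besides calculus and linear algebra, we use two textbook facts.

**Gauss–Bonnet–Chern formula** (see [Be, Theorem 1]). Let $R$ be the curvature of a connection on $F$ that preserves a metric $g$, and let $(e_j)$ be a local oriented orthonormal frame. The *Euler form* $\operatorname{Pf}\big(g(e_j,Re_k)/2\pi\big)$ is independent of the frame, and its integral over $M$ is $\langle e(F),[M]\rangle$.

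**Gaussian moments** (the Isserlis–Wick formula [Is]). A centred Gaussian vector $y$ with covariance matrix $C$ satisfies
$$
\mathbb E(y^{a_1}\cdots y^{a_m})=\sum_{\mu}\ \prod_{\{j,k\}\in\mu}C^{a_ja_k}, \tag{4}
$$
where $\mu$ runs over the partitions of $\{1,\dots,m\}$ into pairs. This follows by differentiating $\mathbb E\,e^{z^{\mathsf T}y}=e^{z^{\mathsf T}Cz/2}$ at $z=0$.

## 2. Three properties of $\omega$

In an oriented parallel frame over an open set $V$, a metric on $F$ is a smooth map $g:V\to P$. For a symmetric matrix $H$, write $H(y)=y^{\mathsf T}Hy$.

Up to a constant, $\omega$ is the invariant Pfaffian form studied in [BHP]. Parts (i) and (ii) of the following lemma are known and can be found there. The connection in (i) is the standard one used in [BZ].

**Lemma.**

**(i)** *For any metric $g$ on $F$, the connection $\nabla+\frac12g^{-1}\nabla g$ preserves $g$. In every oriented parallel frame, its Euler form is $g^*\omega$.*

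**(ii)** *For any smooth $P$-valued map $g$ and smooth positive function $f$, we have $(fg)^*\omega=g^*\omega$.*

**(iii)** *Let $g=\sum_{i=0}^m f_iH_i$, where $H_i\in P$ and $f_0>0$ are constant, and $f_1,\dots,f_m\ge0$ are smooth functions on $V$. Then integration along the fibre of $V\times\mathbb R^m\to V$ gives*
$$
\int_{\mathbb R^m}e^{-g(y)}\prod_{i=1}^m\frac{df_i\wedge d(H_i(y))}{4\pi}=g^*\omega .
$$

*Proof.* (i) In a parallel frame the connection is $d+\frac12\theta$, with $\theta=g^{-1}dg$. It preserves $g$ because $dg=\frac12(\theta^{\mathsf T}g+g\theta)$. Since $d\theta=-\theta^2$, its curvature is $R=-\frac14\theta^2$. Thus
$$gR=-\tfrac14\,g\theta^2=-\tfrac14\,dg\,g^{-1}dg.$$
If the columns of a matrix $A$ form an oriented orthonormal frame, then $\det A=(\det g)^{-1/2}$. The Euler form is therefore
$$\operatorname{Pf}(A^{\mathsf T}gRA/2\pi)=\det A\cdot\operatorname{Pf}(gR/2\pi)=g^*\omega.$$

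(ii) Replacing $g$ by $fg$ adds the scalar $1$-form $d\log f$ to $\theta$, which leaves $\theta^2$ unchanged. So $\operatorname{Pf}(g\theta^2)$ and $(\det g)^{1/2}$ are both multiplied by $f^n$.

(iii) Put $\xi_j=\sum_a y^a\,dg_{ja}$. Then
$$\sum_{i=1}^m\tfrac12\,df_i\wedge d(H_i(y))=\sum_{j=1}^m\xi_j\wedge dy^j .$$
Take $m$-th powers and divide by $m!$. Since $m(m-1)/2\equiv n \pmod 2$, we get
$$\prod_{i=1}^m\tfrac12\,df_i\wedge d(H_i(y))=(-1)^n\,\xi_1\wedge\dots\wedge\xi_m\wedge dy^1\wedge\dots\wedge dy^m .$$

The measure $e^{-g(y)}dy$ is $\pi^n(\det g)^{-1/2}$ times the centred Gaussian law with covariance $C=\frac12g^{-1}$. Multiply (4) by $dg_{1a_1}\wedge\dots\wedge dg_{ma_m}$ and sum over $a_1,\dots,a_m$. A pair $j<k$ contributes the factor $(dg\,C\,dg)_{jk}$. Reordering the $1$-forms into pairs produces exactly the sign of $\mu$ in the definition of the Pfaffian. Hence
$$\mathbb E(\xi_1\wedge\dots\wedge\xi_m)=\operatorname{Pf}\big(\tfrac12\,dg\,g^{-1}dg\big).$$
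The fibre integral is therefore
$$(2\pi)^{-2n}(-\pi)^n(\det g)^{-1/2}\operatorname{Pf}\big(\tfrac12\,dg\,g^{-1}dg\big)=g^*\omega.\qquad\square$$

## 3. Proof of the theorem

### Coordinates on the simplex

We use two parametrizations of the interior of $\Delta$:
$$
\begin{aligned}
\sigma&:(0,\infty)^m\to\operatorname{int}\Delta, &\qquad \sigma_i(t)&=\frac{t_i}{1+t_1+\dots+t_m},\\
\tau&:(0,1)^m\to\operatorname{int}\Delta, & \tau_i(u)&=u_i\prod_{j<i}(1-u_j).
\end{aligned}
$$
Their inverses are $t_i=s_i/s_0$ and $u_i=s_i/(1-s_1-\dots-s_{i-1})$. The Jacobian determinant of $\sigma$ is $(1+\sum t_i)^{-m-1}$, and the Jacobian matrix of $\tau$ is triangular with positive diagonal. So both maps are orientation-preserving diffeomorphisms. The same formulas extend them smoothly to $[0,\infty)^m$ and $[0,1]^m$.

### Coordinates on $M$

By transversality, every $p\in M$ is the centre of a coordinate cube $V_p=(-\eta_p,\eta_p)^m$ whose first $k=k(p)$ coordinates are $x_i=r_{\beta_i}$. Take the cubes so small that the following conditions hold.

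- **(C1)** $\overline{V_p}\subset U_\alpha$, and $V_p$ is disjoint from $U_\gamma$ for every $\gamma>\alpha$ other than $\beta_1,\dots,\beta_k$. This is possible because $p\notin\overline{U_\gamma}$ for such $\gamma$.
- **(C2)** For $i\le k$, we have $V_p\cap U_{\beta_i}=\{x_i>0\}$, and $\rho_{\beta_i}=\exp(-1/x_i^2)$ on this half-cube.
- **(C3)** The cubes $V_p$ with $p\in\mathbf B_+$ are pairwise disjoint.

Choose an oriented parallel frame over $V_p$. The cube and its half-cubes are connected. Hence the parallel metrics $h_\alpha,h_{\beta_1},\dots,h_{\beta_k}$ are given, wherever they are defined in $V_p$, by constant matrices $H_0,H_1,\dots,H_k\in P$.

For $p\in\mathbf B_+$, let $S$ be the map in (2), and put
$$\Omega_p=S^*\omega,\qquad c_p=\int_\Delta\Omega_p=c(H_0,\dots,H_m).$$

### Proof of (a) and (3)

Fix $p\in\mathbf B_+$, and let $I_T$ be the integral in (1). On $V_p$, define $t=(t_1,\dots,t_m)$ by $t_i=T^{\beta_i-\alpha}\rho_{\beta_i}$. The quadratic form in the exponent of (1) has matrix
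$$T^\alpha\Big(H_0+\sum_{i=1}^m t_iH_i\Big)=T^\alpha\Big(1+\sum_{i=1}^m t_i\Big)\,S(\sigma(t)).$$
Parts (iii) and (ii) of the Lemma therefore give
$$I_T=\int_{V_p}\phi\cdot t^*\sigma^*\Omega_p .$$

At a point outside $(0,\eta_p)^m$, some $dt_i$ vanishes, and so does the integrand. By (C2), $t$ maps $(0,\eta_p)^m$ diffeomorphically, with orientation sign $\varepsilon_p$, onto
$$Q_T=\prod_{i=1}^m\big(0,\ T^{\beta_i-\alpha}e^{-1/\eta_p^2}\big).$$
Its inverse $\psi_T$ has components $\big(\log(T^{\beta_i-\alpha}/t_i)\big)^{-1/2}$. Thus
$$I_T=\varepsilon_p\int_{Q_T}(\phi\circ\psi_T)\,\sigma^*\Omega_p .$$

Let $T\to\infty$. Since every $\beta_i>\alpha$, the boxes $Q_T$ increase to $(0,\infty)^m$, and $\phi\circ\psi_T\to\phi(p)=1$ pointwise and boundedly. The form $\sigma^*\Omega_p$ is absolutely integrable, because $\sigma$ is a diffeomorphism onto $\operatorname{int}\Delta$ and $\Omega_p$ is smooth on the compact simplex $\Delta$. By dominated convergence,
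$$\lim_{T\to\infty}I_T=\varepsilon_p\int_{(0,\infty)^m}\sigma^*\Omega_p=\varepsilon_pc_p .$$
This proves (a) and (3).

### Proof of (b)

We lay down the metrics $h_1,\dots,h_N$ in order. Each $h_\gamma$ completely replaces its predecessors on $U_\gamma$, except in a thin collar of the boundary.

Choose a finite set $Z\supset\mathbf B_+$ such that the cubes $V_p$, $p\in Z$, cover $M$. By (C1) there is $\delta>0$ such that, for all $p\in Z$,
$$
2\delta<\min_{\overline{V_p}}\rho_{\alpha(p)}\qquad\text{and}\qquad 2\delta<e^{-1/\eta_p^2}. \tag{5}
$$
Let $\kappa:\mathbb R\to[0,1]$ be smooth, with $\kappa=0$ on $(-\infty,\delta]$, $\kappa=1$ on $[2\delta,\infty)$, and $\kappa'>0$ on $(\delta,2\delta)$. Set
$$
\chi_\gamma=\kappa\circ\rho_\gamma,\qquad
\lambda_\gamma=\chi_\gamma\prod_{\gamma'>\gamma}(1-\chi_{\gamma'}),\qquad
g=\sum_\gamma\lambda_\gamma h_\gamma. \tag{6}
$$
This is the usual product construction of a partition of unity (cf. [Ru, Theorem 2.13]). Each $\lambda_\gamma$ is nonnegative and has compact support in $U_\gamma$. By (5), $\chi_{\alpha(p)}=1$ on $V_p$ for every $p\in Z$. Hence $\sum\lambda_\gamma=1-\prod(1-\chi_\gamma)=1$ on $M$, and $g$ is a smooth metric on $F$. Let $E$ be its Euler form, as in part (i) of the Lemma.

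Fix $p\in Z$ and work on $V_p$. Since $\chi_\alpha=1$, we have $\lambda_\gamma=0$ for $\gamma<\alpha$. By (C1), $\chi_\gamma=0$ for every $\gamma>\alpha$ other than $\beta_1,\dots,\beta_k$. Writing $u_i=\chi_{\beta_i}$, we obtain
$$
g=\prod_{j=1}^k(1-u_j)\,H_0+\sum_{i=1}^k u_i\prod_{j<i}(1-u_j)\,H_i\qquad\text{on }V_p. \tag{7}
$$

*Suppose $p\notin\mathbf B_+$.* By (7), the map $g:V_p\to P$ has rank at most $k<m$. So $E=g^*\omega$ vanishes identically on $V_p$.

*Suppose $p\in\mathbf B_+$.* Then (7) says that $g=S\circ\tau\circ u$, so $E=u^*\tau^*\Omega_p$ on $V_p$. At a point of $V_p$ outside the box
$$\{x\in V_p:\ \delta<\rho_{\beta_i}(x)<2\delta\ \text{ for } i=1,\dots,m\},$$
some $du_i$ vanishes, and so does $E$. By (C2) and (5), $u$ maps this box diffeomorphically onto $(0,1)^m$, with orientation sign $\varepsilon_p$. Using (3), we get
$$\int_{V_p}E=\varepsilon_p\int_{(0,1)^m}\tau^*\Omega_p=\varepsilon_pc_p=\nu_p .$$

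Thus $E$ vanishes outside the cubes $V_p$ with $p\in\mathbf B_+$, and these are disjoint by (C3). The Gauss–Bonnet–Chern formula now gives
$$\langle e(F),[M]\rangle=\int_ME=\sum_{p\in\mathbf B_+}\int_{V_p}E=\sum_{p\in\mathbf B_+}\nu_p.\qquad\blacksquare$$

## 4. Consequences of formula (3)

Nothing in this section is needed for the proof.

**Vanishing.** If $H_0,\dots,H_m$ are linearly dependent, then $\nu_p=0$. Indeed, part (ii) of the Lemma lets us replace $S$ in (2) by $S/\operatorname{tr}S$, which then takes values in an affine space of dimension less than $m$. This contains the criterion in [FZ, Remark 2.3].

**Surfaces.** Let $m=2$. On the slice $X=\begin{pmatrix}1+v&w\\ w&1-v\end{pmatrix}$ of $P$, direct computation gives
$$\omega=-\frac1{4\pi}\,\frac{dv\wedge dw}{(1-v^2-w^2)^{3/2}} .$$
This is $-1/(4\pi)$ times the area form of the Klein model of the hyperbolic plane. So $4\pi|\nu_p|$ is the area of the geodesic triangle whose vertices are the conformal classes of $H_0,H_1,H_2$. In particular, $|\nu_p|<1/4$.

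**Čech cohomology and the ordering.** In [FZ, Remark 2.5], the authors suggest that their sum should be related to Čech cohomology, and point out that $\mathbf B_+$ depends on the ordering of the charts. Formula (3) explains both points.

The function $c$ is alternating and is unchanged by a change of oriented parallel frame. The form $\omega$ is closed, since it is the Euler form of the tautological metric on $P\times\mathbb R^m$. By Stokes' theorem on affine $(m+1)$-simplices in $P$, the locally constant functions $c(h_{\gamma_0},\dots,h_{\gamma_m})$ form a real Čech cocycle of the covering.

Now let $b$ be any alternating real Čech $m$-cocycle. Under the Čech–de Rham correspondence, its class is represented by the Whitney form
$$W(b)=\sum_{\gamma_0,\dots,\gamma_m}b_{\gamma_0\dots\gamma_m}\,\lambda_{\gamma_0}\,d\lambda_{\gamma_1}\wedge\dots\wedge d\lambda_{\gamma_m}.$$
Use the partition of unity (6), and let $p\in Z$. At most $k(p)+1$ of the $\lambda_\gamma$ are nonzero on $V_p$, so $W(b)$ vanishes there unless $p\in\mathbf B_+$. In that case
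$$W(b)=m!\;b(p)\,(\tau\circ u)^*(ds_1\wedge\dots\wedge ds_m)\qquad\text{on }V_p,$$
where $b(p)$ is the value of $b_{\alpha\beta_1\dots\beta_m}$ on $(0,\eta_p)^m$. Since $\Delta$ has volume $1/m!$,
$$\int_MW(b)=\sum_{p\in\mathbf B_+}\varepsilon_p\,b(p).$$

Taking $b=c$ shows that the Feng–Zhang sum is the value of the Čech class of $c$ on $[M]$. Reordering the charts does not change this cocycle. It changes only the partition of unity used to evaluate it.

## References

[ANP] I. Alekseev, I. Nasonov and G. Panina, *Affine transverse foliations in sphere bundles*, arXiv:2603.01079.

[Be] D. Bell, *The Gauss–Bonnet theorem for vector bundles*, J. Geom. 85 (2006), 15–21; arXiv:math/0702162.

[BHP] F. Brown, S. Hu and E. Panzer, *Unstable cohomology of $\mathrm{GL}_{2n}(\mathbb Z)$ and the odd commutative graph complex*, arXiv:2406.12734.

[BZ] J.-M. Bismut and W. Zhang, *An extension of a theorem by Cheeger and Müller*, Astérisque 205 (1992).

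[Du] J. L. Dupont, *Simplicial de Rham cohomology and characteristic classes of flat bundles*, Topology 15 (1976), 233–245.

[FZ] H. Feng and W. Zhang, *Flat vector bundles and open coverings*, arXiv:1603.07248.

[Is] L. Isserlis, *On a formula for the product-moment coefficient of any order of a normal frequency distribution in any number of variables*, Biometrika 12 (1918), 134–139.

[Ru] W. Rudin, *Real and Complex Analysis*, 3rd ed., McGraw-Hill, 1987.

[Su] D. Sullivan, *A generalization of Milnor's inequality concerning affine foliations and affine manifolds*, Comment. Math. Helv. 51 (1976), 183–189.
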